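\documentclass[a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}

\title{Bipartite Graphs of Maximum Readability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The readability of a graph is the least string length with which it can be realized as a graph of suffix--prefix overlaps. For bipartite graphs with $n$ vertices in each part, and equivalently for $n$-vertex digraphs, the published bounds on the maximum readability are $\Omega(n)$ and $\Oh(2^n)$. We show that the maximum is
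\[
2^{(1/2+o(1))\,n\log\log n/\log n},
\]
and that almost all graphs attain it. In particular, every digraph is the overlap graph of strings of subexponential length. The result holds over every alphabet with at least two letters.

We also determine the maximum readability of bipartite graphs of maximum degree $\Delta$ up to a factor of $4$, answering a question of Chikhi et al.\ (2018). More generally, we determine the logarithm of the maximum readability up to a constant factor for every pair $(n,\Delta)$. The main tool is a structure theorem for overlap graphs with no $K_{t,t}$: apart from few edges, all overlaps whose lengths lie within a factor $t^{1-o(1)}$ of each other can be described with $(1+o(1))\log n$ bits per vertex.
\end{abstract}

\section{Introduction}

A string $x$ \emph{overlaps} a string $y$ if some non-empty suffix of $x$ is a prefix of $y$. An \emph{overlap labeling} of a bipartite graph $G=(V_s,V_p,E)$ assigns a string to every vertex so that $u\in V_s$ is adjacent to $v\in V_p$ exactly when the string of $u$ overlaps the string of $v$. The \emph{readability} $r(G)$ is the least $r$ for which this can be done with strings of length at most $r$, over any alphabet.

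The parameter was introduced by Chikhi, Medvedev, Milani\v{c} and Raskhodnikova~\cite{CMMR16}. It is motivated by genome assembly, where vertices are reads and $r$ is the read length. Braga and Meidanis~\cite{BM02} had shown that every digraph is an overlap graph, so any special structure of assembly graphs must come from the reads being short. This raises a basic question: how long must the strings be before all graphs appear?

The construction in~\cite{BM02} uses strings of length exponential in the maximum degree, and hence of length $\Oh(2^n)$ in general. In the other direction, it was shown in~\cite{CMMR16} that Hadamard graphs have readability $\Omega(n)$ and that almost all graphs have readability $\Omega(n/\log n)$. That paper asked whether the gap can be closed and conjectured that some graphs have readability $\Theta(2^n)$. Later work~\cite{CJK18,J16} treated chain graphs, grids and graphs of readability~$2$. In~\cite{CJK18}, Chikhi et al.\ also asked for the maximum readability of a bipartite graph of given maximum degree. To our knowledge, the general bounds have not been improved in the literature.

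In this paper we answer both extremal questions. The Braga--Meidanis bound is tight up to a constant factor as a function of the degree. As a function of the number of vertices it is not tight, and the $\Theta(2^n)$ conjecture is false.

\subsection{Our Results and Structure of the Paper}

All logarithms are to base $2$. Let $\B_n$ be the set of bipartite graphs whose parts $V_s$ and $V_p$ are copies of $[n]=\{1,\dots,n\}$. Let $R(n)$ be the maximum readability of a graph in $\B_n$, and let $R(n,\Delta)$ be the maximum over those graphs that have maximum degree at most $\Delta$. Section~\ref{sec:prelim} contains preliminaries.

\paragraph{Maximum and typical readability (Sections~\ref{sec:upper} and~\ref{sec:random}).}
Our main result determines $\log R(n)$ asymptotically.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\log R(n)=\Big(\frac12+o(1)\Big)\frac{n\log\log n}{\log n}.
\]
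Moreover, all but a $o(1)$ fraction of the graphs $G\in\B_n$ satisfy $\log r(G)=(1-o(1))\log R(n)$.
\end{theorem}

\begin{corollary}\label{cor:digraphs}
Theorem~\ref{thm:main} also holds for digraphs on $n$ vertices. For bipartite graphs and for digraphs, it remains true when the labels must be written over a fixed alphabet of size at least~$2$.
\end{corollary}

\paragraph{Graphs of given maximum degree (Sections~\ref{sec:upper} and~\ref{sec:degree}).}
The next theorem answers the question from~\cite{CJK18} up to a factor of $4$. Its upper bound is known~\cite{BM02,CMMR16}.

\begin{theorem}\label{thm:degree}
If $\Delta\ge2$ and $n\ge2\Delta^2$, then $2^{\Delta-2}\le R(n,\Delta)\le2^\Delta-1$.
\end{theorem}

The transition between Theorems~\ref{thm:main} and~\ref{thm:degree} takes place when $\Delta=n^{1-o(1)}$.

\begin{theorem}\label{thm:all}
For all $n\ge\Delta\ge2$, with absolute implied constants,
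\[
\log R(n,\Delta)=\Theta\Big(\frac{\Delta\log(2a)}{a}\Big),\qquad\text{where } a=\frac{\log n}{\log(2n/\Delta)}.
\]
\end{theorem}

\paragraph{Overlap graphs without large bicliques (Section~\ref{sec:structure}).}
The lower bounds for dense graphs rest on the following theorem. It says that a graph with no $K_{t,t}$ subgraph can be described, apart from few edges, by about $\log r(G)/\log t$ vertex names per vertex.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C_0$ with the following property. Let $t$ be a sufficiently large integer, let $\lambda=\log t$, and let $n\ge2$ and $\rho\ge\lambda^2$. Then there is a family $\F\subseteq\B_n$ with
\[
\log|\F|\le\Big(2+\frac{C_0\log\lambda}{\lambda}\Big)\frac{\rho}{\lambda}\,n\log n
\]
such that every $K_{t,t}$-free graph $G\in\B_n$ with $r(G)\le2^\rho$ is obtained from a member of $\F$ by adding at most $C_0\,tn\rho/\lambda^2$ edges.
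\end{theorem}

\subsection{Technical Overview}

The Braga--Meidanis construction adds one matching at a time and doubles the length with each matching. It was extended in~\cite{CMMR16} to bicliques whose vertices on each side are twins in the graph built so far. We remove the twin condition: any vertex-disjoint union of bicliques with at most $s$ vertices each can be added while multiplying the length by about $s$. We then cover an arbitrary graph by $(1/2+o(1))n/\log n$ such layers, with $s=(\log n)^{1+o(1)}$.

The bicliques come from the classical method of Lupanov~\cite{L56} and Nechiporuk~\cite{N69}, which groups vertices by their neighborhoods in a small block. Covers in which each vertex lies in few bicliques were studied in~\cite{EP97,CLT15}, and Krapivin et al.~\cite{KPSS25} obtained the optimal bound $(1/2+o(1))n/\log n$ per vertex. Disjoint unions of bicliques are also known as blocky matrices; see~\cite{PR94,AY24} for decompositions into them. We need the bicliques to be small and to fit into the optimal number of layers at the same time, and we achieve this by a greedy schedule.

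For the lower bound, the obstacle is that the labels are far too long to be counted. We count overlap patterns instead, one range of overlap lengths at a time. Suppose that a vertex $u$ overlaps many vertices by nearly the same amount. Their labels then begin with slightly shifted copies of one string, and this forces their neighborhoods, over a long range of shorter overlaps, to be nested. In a long nested sequence, some consecutive sets are nearly equal. The corresponding vertices can be merged into one vertex with one label.

Merging on both sides costs one vertex name per vertex, and it remains valid while the overlap length varies by a factor $t^{1-o(1)}$. After a third merging step, so few edges remain that listing them has negligible cost. For a random graph, $t$ is of order $\log n$ and there are $n^2$ bits to account for. Each range accounts for $(2+o(1))n\log n$ of them, so $(1/2-o(1))n/\log n$ ranges are needed. This matches the construction.

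\section{Preliminaries}\label{sec:prelim}

We say that $x$ overlaps $y$ \emph{by} $i\ge1$ if the last $i$ characters of $x$ are the first $i$ characters of $y$. A pair of strings may overlap by several amounts, and $\ov(x,y)$ denotes the smallest. When a labeling $\ell$ is fixed, we apply these terms to vertices as well as to their labels. Labels may be empty. Reversing all strings exchanges the roles of the two parts, so every statement about labelings has a \emph{mirror image}.

A graph is \emph{$K_{t,t}$-free} if it has no subgraph isomorphic to $K_{t,t}$. Adding isolated vertices cannot decrease readability, and the path on four vertices has readability~$2$~\cite{CJK18}. Hence $R(n,\Delta)\ge2$ for all $n\ge\Delta\ge2$.

The readability of a digraph is the least $r$ such that its vertices can be given distinct strings of length $r$, with an arc from $x$ to $y$ exactly when $x$ overlaps $y$ by less than $r$. Loops are allowed. The following two facts are used only for Corollary~\ref{cor:digraphs}.

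\begin{fact}[\cite{CMMR16}]\label{fact:digraph}
There is a bijection $\psi$ from $\B_n$ to the set of digraphs on $[n]$ such that $r(G)<r(\psi(G))\le2r(G)+1$ for all $G\in\B_n$.
\end{fact}

\begin{fact}[\cite{BM02}; see also \cite{CMMR16}]\label{fact:alphabet}
An overlap labeling of length $r$ over an alphabet $\Sigma$ with $|\Sigma|\ge2$ can be converted into a binary overlap labeling of length $\Oh(r\log|\Sigma|)$.
\end{fact}

The next lemma is the observation behind the $P_4$-rule of~\cite{CMMR16}.

\begin{lemma}\label{lem:three}
Suppose that $u$ overlaps $v$ by $x$, that $u$ overlaps $v'$ by $y\le x$, and that $u'$ overlaps $v$ by $z\le x$. If $y+z>x$, then $u'$ overlaps $v'$.
\end{lemma}

\begin{proof}
Let $w$ be the suffix of $u$ of length $x$, which is also a prefix of $v$. Then $u'$ ends with the first $z$ characters of $w$, and $v'$ begins with the last $y$ characters of $w$. The characters of $w$ in positions $x-y+1,\dots,z$ therefore form a non-empty suffix of $u'$ that is a prefix of $v'$.
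\end{proof}

We write $H(p)=p\log\frac1p+(1-p)\log\frac1{1-p}$. For $0<p\le1/2$, we have $p\log\frac1p\le H(p)\le2p\log\frac1p$, and a set of size $N$ has at most $2^{H(p)N}$ subsets of size at most $pN$.

\section{Upper bounds}\label{sec:upper}

In this section, we prove the upper bounds in Theorems~\ref{thm:main}, \ref{thm:degree} and~\ref{thm:all}. An \emph{$s$-layer} is a vertex-disjoint union of bicliques, each with both sides non-empty and with at most $s$ vertices.

\subsection{From layers to labels}

\begin{lemma}\label{lem:layers}
If the edge set of $G$ is the union of the edge sets of $G_1,\dots,G_m$, where $G_i$ is an $s_i$-layer, then $r(G)+1\le s_1s_2\cdots s_m$.
\end{lemma}

\begin{proof}
Start with empty labels and add the layers one at a time. Let $\ell$ be an overlap labeling of length at most $r$ of the graph built so far, and consider the next layer, an $s$-layer. For each of its bicliques, with sides $\{u_1,\dots,u_f\}\subseteq V_s$ and $\{v_1,\dots,v_g\}\subseteq V_p$, take a new character $\#$ used for this biclique only. Form the string
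\[
W=\ell(v_1)\,\#\cdots\#\,\ell(v_g)\,\#\,\ell(u_1)\,\#\cdots\#\,\ell(u_f).
\]
Relabel $u_i$ with the prefix of $W$ that ends with the displayed copy of $\ell(u_i)$. Relabel $v_j$ with the suffix of $W$ that begins with the displayed copy of $\ell(v_j)$. Vertices outside the layer keep their labels. The new length $r'$ satisfies $r'+1\le s(r+1)$.

Labels in $V_s$ have been extended only to the left, and labels in $V_p$ only to the right, so all old overlaps survive. The part of $W$ from $\ell(v_j)$ to $\ell(u_i)$ contains $\#$ and shows that $u_i$ overlaps $v_j$.

Conversely, let a non-empty string $w$ be a suffix of the new label of $u\in V_s$ and a prefix of the new label of $v\in V_p$. If $w$ contains a new character, then $u$ and $v$ both belong to the biclique of that character. Otherwise $w$ is a suffix of $\ell(u)$ and a prefix of $\ell(v)$, because each extension is separated from the old label by a new character. In both cases $(u,v)$ is an edge of the enlarged graph.
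\end{proof}

By K\H{o}nig's theorem, a bipartite graph of maximum degree $\Delta$ is a union of $\Delta$ matchings. Matchings are $2$-layers, so we recover the upper bound in Theorem~\ref{thm:degree}. To dispose of leftover edges we use a similar observation.

\begin{fact}\label{fact:stars}
If all vertices in one part of a graph in $\B_n$ have degree at most $d$, then the graph is a union of $d$ star forests, each of which is an $(n+1)$-layer.
\end{fact}

Indeed, the $i$th forest consists of the $i$th edge of every vertex in that part.

\subsection{Packing small bicliques into layers}

Let $X$ and $Y$ be disjoint sets of vertices of $G$. A \emph{task} is a pair $(A,y)$ with $y\in Y$ and $\emptyset\ne A\subseteq X\cap N(y)$. Its edges are those joining $y$ to $A$.

\begin{lemma}\label{lem:schedule}
Let $k,b,q,h$ be positive integers, and consider a set of tasks $(A,y)$ with $|A|\le k$. Suppose that every $y\in Y$ occurs in at most $h$ tasks, and that for every $A$ occurring in a task there are at most $g$ tasks $(A',y)$ with $A'\cap A\ne\emptyset$. Then $G$ contains $\lceil(1+1/q)h+g/b\rceil$ subgraphs, each a $(k+b)$-layer, that together cover the edges of all the tasks except at most $(q+1)b$ tasks for each $A$.
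\end{lemma}

\begin{proof}
Initially all tasks are pending. Let each layer in turn be a maximal family of vertex-disjoint bicliques $A\times B$ such that $|B|=b$ and $(A,y)$ is pending for all $y\in B$. These tasks then cease to be pending.

Fix $A$, and let $Y_A$ be the set of those $y$ for which $(A,y)$ is pending at the end. We may assume that $|Y_A|\ge b$. A biclique that meets $A$ completes $b$ tasks whose sets meet $A$, so at most $g/b$ layers meet $A$. By maximality, each of the other layers uses all but fewer than $b$ vertices of $Y_A$, and there are at least $(1+1/q)h$ such layers. Every $y\in Y$ is used in at most $h$ layers. Therefore
\[
(1+1/q)\,h\,(|Y_A|-b)\le h\,|Y_A|,
\]
which gives $|Y_A|\le(q+1)b$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $G\in\B_n$ with $n$ large, and put
\[
k=\lfloor\log n-5\log\log n\rfloor,\qquad q=\lfloor\log\log n\rfloor,\qquad b=kq^2,\qquad m=\Big\lceil\frac{n}{2qk}\Big\rceil.
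\]
Split each part of $G$ into $2qm$ \emph{blocks} of size at most $k$. Give every block, and each of its vertices, a \emph{type} $(i,e)\in[q]\times\{0,1\}$, so that each part has $m$ blocks of each type. We say that a vertex $y$ \emph{serves} a block $Z$ of the other part to mean that we create the task $(N(y)\cap Z,\,y)$, provided $N(y)\cap Z\neq\emptyset$. There are $q+1$ phases.
\begin{itemize}
\item In phase $i\in[q]$, the set $X$ consists of the vertices of types $(i,0)$ and $(i,1)$ in both parts, and $Y$ consists of all other vertices. A vertex of $Y\cap V_p$ of type $(j,e)$ serves the blocks of $V_s$ of type $(i,e)$. A vertex of $Y\cap V_s$ of type $(j,e)$ serves the blocks of $V_p$ of type $(i,1-e)$.
\item In phase $0$, we take $X=V_s$ and $Y=V_p$. A vertex of $Y$ of type $(j,e)$ serves the blocks of $V_s$ of types $(j,0)$ and $(j,1)$.
\end{itemize}
Every edge belongs to a task. To see this, let its endpoints in $V_s$ and $V_p$ have types $(i,e)$ and $(j,e')$, respectively. If $i=j$, the edge is handled in phase $0$. Otherwise it is handled in phase $i$ when $e=e'$, and in phase $j$ when $e\ne e'$.

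Apply Lemma~\ref{lem:schedule} to each phase with $g=n$, taking $h=2m$ in phase $0$ and $h=m$ in the other phases. The total number of layers is at most
\[
(1+1/q)(q+2)m+(q+1)(n/b+1)=\Big(\frac12+o(1)\Big)\frac n{\log n},
\]
and $\log(k+b)=(1+o(1))\log\log n$.

Each uncovered edge belongs to an uncovered task; charge it to its endpoint in $X$. A vertex lies in $X$ in at most two phases, and in each phase it lies in at most $2^k$ sets $A$. It is therefore charged for at most $d=2^{k+1}(q+1)b$ edges. By Fact~\ref{fact:stars}, applied once for each part, the uncovered edges form a union of $2d$ star forests. Since $2d\log(n+1)=\Oh(nq^3/\log^3n)=o(n/\log n)$, Lemma~\ref{lem:layers} gives the bound.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
Note that $1\le a\le\log n$. If $a$ is below a large constant, the bound $R(n,\Delta)<2^\Delta$ suffices. Otherwise $n$ is large and $\Delta=2n^{1-1/a}\ge\sqrt n$.

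Let $k=\lfloor a/8\rfloor$, $X=V_s$ and $Y=V_p$. Split $X$ into at most $\Delta/k+1$ blocks of size at most $s=\lceil kn/\Delta\rceil$. For every $y\in Y$ and every block $Z$, split $N(y)\cap Z$ into sets of size $k$ and at most one smaller set, and make each of these sets a task with $y$. Every $y$ occurs in at most $2\Delta/k+1$ tasks. Every vertex of $X$ lies in the sets of at most $\Delta$ tasks, so we may take $g=k\Delta$. Lemma~\ref{lem:schedule}, with $b=k^2$ and $q=1$, gives $\Oh(\Delta/k)$ layers whose bicliques have at most $k+k^2$ vertices.

The number of subsets of size at most $k$ in a block is at most
\[
(es/k)^k\le(2en/\Delta)^k\le(2n/\Delta)^{3k}\le n^{3/8}.
\]
Thus every vertex of $X$ is incident with at most $2k^2n^{3/8}$ uncovered edges. By Fact~\ref{fact:stars} and Lemma~\ref{lem:layers},
\[
\log r(G)=\Oh\Big(\frac{\Delta\log a}{a}+n^{3/8}\log^3n\Big)=\Oh\Big(\frac{\Delta\log a}a\Big).\qedhere
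\]
\end{proof}

\section{Overlap graphs without large bicliques}\label{sec:structure}

In this section, we prove Theorem~\ref{thm:structure}. A \emph{system} is a pair $(U,V)$ of finite sets with a string attached to each element. For real numbers $0<\alpha<\beta$, let $E(\alpha,\beta]$ be the set of pairs $(u,v)\in U\times V$ such that $u$ overlaps $v$ by some number in $(\alpha,\beta]$. This number need not be $\ov(u,v)$.

\begin{lemma}\label{lem:sparse}
For every overlap labeling of a $K_{t,t}$-free graph $G\in\B_n$, we have
\[
|E(\alpha,\beta]|\le2tn\lceil\log(\beta/\alpha)\rceil.
\]
In particular, if $G$ has an edge, then it has at most $2tn\lceil\log(2r(G))\rceil$ edges.
\end{lemma}

\begin{proof}
It suffices to treat $\beta=2\alpha$. Choose $u$, $v$ and $x\in(\alpha,2\alpha]$ such that $u$ overlaps $v$ by $x$ and $x$ is as large as possible. By Lemma~\ref{lem:three}, every neighbor of $v$ in $E(\alpha,2\alpha]$ is adjacent in $G$ to every neighbor of $u$ in $E(\alpha,2\alpha]$. Hence $u$ or $v$ lies in fewer than $t$ pairs of $E(\alpha,2\alpha]$. Delete that vertex and repeat; there are at most $2n$ deletions. For the last assertion, take $\alpha=1/2$ and $\beta=r(G)$.
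\end{proof}

\subsection{Merging vertices}

The following lemma is the main step. It turns a system into a smaller one that retains most overlaps in a given range, and whose overlaps all correspond to overlaps of the original system.

\begin{lemma}\label{lem:merge}
Let $(U,V)$ be a system. Let $0<\sigma<L<M$, $0<\eta\le1$ and $D\ge2$, and let $c$ be a positive integer. Suppose that every $v\in V$ lies in at most $D$ pairs of $E(L-\sigma,M]$. Then there are a family $\C$ of disjoint $c$-element subsets of $V$ and strings $w_C$, for $C\in\C$, with the following properties.
\begin{enumerate}
\item[(a)] If a string overlaps $w_C$ by $x\ge\sigma$, then it overlaps every $v\in C$ by a number in $(x-\sigma,x]$.
\item[(b)] For all but at most
\[
2\eta\,|E(L-\sigma,M]|+\frac c\eta\Big\lceil\frac{\log D}\eta\Big\rceil\Big\lceil\frac M\sigma\Big\rceil\,|U|
\]
pairs $(u,v)\in E(L,M]$, the element $v$ lies in some $C\in\C$ and $u$ overlaps $w_C$ by a number in $(L-\sigma,M]$.
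\end{enumerate}
\end{lemma}

\begin{proof}
For each $(u,v)\in E(L,M]$, fix a number $x(u,v)\in(L,M]$ by which $u$ overlaps $v$. If $v$ lies in $d(v)$ such pairs, \emph{mark} the $\lceil\eta d(v)\rceil$ of them with the largest values of $x$, breaking ties arbitrarily. Cover $(0,M]$ by the $\lceil M/\sigma\rceil$ \emph{windows} $((j-1)\sigma,j\sigma]$. Put $K=\lceil(\log D)/\eta\rceil$, so that $(1+\eta)^K\ge2^{\eta K}\ge D$. Call $v$ \emph{free} if it is not yet in a member of $\C$.

\medskip\noindent\emph{Construction.}
Suppose that there are $u\in U$ and distinct free elements $v_1,\dots,v_{cK}$ such that all the pairs $(u,v_i)$ are marked and all the numbers $x_i=x(u,v_i)$ lie in one window. Order them so that $x_1\le\dots\le x_{cK}$, and write $x^*=x_{cK}$. Let $w_i$ be the suffix of $u$ of length $x_i$, which is a prefix of $v_i$. Define
\[
Q_i=\{u'\in U: u'\text{ overlaps }w_i\text{ by some }z\text{ with }z+x^*-x_i>L\}.
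\]
Since $x^*-x_i<\sigma$, every such $z$ lies in $(L-\sigma,M]$. Thus $Q_i$ is a set of neighbors of $v_i$ in $E(L-\sigma,M]$, and $|Q_i|\le D$. Also $u\in Q_i$, as witnessed by $z=x_i$.

We claim that $Q_{i+1}\subseteq Q_i$. Let $z$ witness that $u'\in Q_{i+1}$, and put $z'=z-(x_{i+1}-x_i)$. Then $z'+x^*-x_i=z+x^*-x_{i+1}>L$, so $z'>0$. The string $w_i$ is $w_{i+1}$ with its first $x_{i+1}-x_i$ characters deleted. Hence $u'$ overlaps $w_i$ by $z'$, and the claim follows.

Split $1,\dots,cK$ into $K$ runs of $c$ consecutive indices. The sets $Q_i$ are nested and their sizes lie between $1$ and $(1+\eta)^K$. Therefore some run $f,\dots,l$ satisfies $|Q_f|\le(1+\eta)|Q_l|$. Add $C=\{v_f,\dots,v_l\}$ to $\C$ and set $w_C=w_l$. Repeat this step for as long as possible.

\medskip\noindent\emph{Property (a).}
For $v_i\in C$, the prefix $w_i$ of $v_i$ is obtained from $w_C$ by deleting fewer than $\sigma$ initial characters. This gives (a).

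\medskip\noindent\emph{Property (b).}
Keep the notation of the step that created $C$. Let $v_i\in C$ and $(u',v_i)\in E(L,M]$. If $x(u',v_i)\le x_i$, then $u'$ overlaps $w_i$ by more than $L$, so $u'\in Q_i$. If $u'\in Q_l$, then the pair satisfies the conclusion of (b). The exceptional pairs containing $v_i$ are thus of two kinds.
\begin{itemize}
\item Pairs with $x(u',v_i)>x_i$. These are marked and differ from the marked pair $(u,v_i)$, so there are at most $\eta d(v_i)$ of them.
\item Pairs with $u'\in Q_i\setminus Q_l$. There are at most $\eta|Q_l|\le\eta|Q_i|$ of them.
\end{itemize}
Both $d(v_i)$ and $|Q_i|$ are at most the number of pairs of $E(L-\sigma,M]$ containing $v_i$. Summing over all elements that are not free at the end gives the first term in (b).

When the construction stops, each $u\in U$ has fewer than $cK$ marked pairs with free elements in each window. So at most $cK\lceil M/\sigma\rceil|U|$ marked pairs contain a free element. For every element, at least an $\eta$ fraction of its pairs in $E(L,M]$ are marked. This gives the second term.
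\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

All implied constants in this subsection are absolute. Fix a $K_{t,t}$-free graph $G\in\B_n$ and an overlap labeling of it of length at most $2^\rho$. Put
\[
\eta=\lambda^{-2},\quad D=2^{2\lambda^2},\quad c=\lceil\lambda^{10}\rceil,\quad c'=\lfloor t/\lambda^{18}\rfloor,\quad\tau=\lfloor\lambda-17\log\lambda\rfloor,\quad J=\Big\lceil\frac{\rho+1}\tau\Big\rceil.
\]
Since $t$ is large and $\rho\ge\lambda^2$, we have
\begin{equation}\label{eq:params}
2^\tau\le\frac t{\lambda^{17}},\qquad\frac1\eta\Big\lceil\frac{\log D}\eta\Big\rceil=\Oh(\lambda^6),\qquad J=\Big(1+\Oh\Big(\frac{\log\lambda}\lambda\Big)\Big)\frac\rho\lambda.
\end{equation}
A \emph{range} is one of the $J$ intervals $(L,M]$ with $L=2^{j\tau-1}$, $M=2^\tau L$ and $0\le j<J$. The ranges are disjoint and cover $[1,2^\rho]$. An edge $(u,v)$ \emph{belongs} to the range that contains $\ov(u,v)$. By Lemma~\ref{lem:sparse}, every range satisfies
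\begin{equation}\label{eq:wide}
|E(L/4,M]|=\Oh(tn\lambda).
\end{equation}
A vertex is \emph{heavy} for the range $(L,M]$ if it lies in more than $D$ pairs of $E(L/4,M]$. We first show that heavy vertices can be ignored.

\begin{claim}\label{claim:heavy}
The number of edges that have an endpoint heavy for the range to which the edge belongs is $\Oh(tn\rho/\lambda^2)$.
\end{claim}

\begin{proof}
By symmetry, it suffices to count the edges whose endpoint in $V_s$ is heavy. Let $\delta=2^{-\lambda^2}$. Call an edge $(u,v)$ with $x=\ov(u,v)$ \emph{crowded} if $u$ has at least $t$ neighbors $v'$ with $(1-\delta)x<\ov(u,v')\le x$.

If $(u,v)$ is crowded, then by Lemma~\ref{lem:three} every neighbor $u'$ of $v$ with $\delta x<\ov(u',v)\le x$ is adjacent to all these $v'$. So there are fewer than $t$ such $u'$. For a fixed $v$, take a crowded edge at $v$ with the largest $x$, discard the edges at $v$ whose value of $\ov$ lies in $(\delta x,x]$, and repeat. There are at most $\rho/\lambda^2+1$ rounds. Hence $G$ has at most $2tn\rho/\lambda^2$ crowded edges.

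Now fix $u\in V_s$. For every $\alpha>0$, fewer than $t$ uncrowded edges at $u$ have their value of $\ov$ in $(\alpha,(1+\delta)\alpha]$, since otherwise the one with the largest value would be crowded. A range is covered by $\Oh(\lambda/\delta)$ such intervals, so $\Oh(t\lambda/\delta)$ uncrowded edges at $u$ belong to it. By~\eqref{eq:wide}, a range has $\Oh(tn\lambda/D)$ heavy vertices. The uncrowded edges of the range with a heavy endpoint in $V_s$ therefore number
\[
\Oh\Big(\frac{t^2\lambda^2n}{\delta D}\Big)=\Oh\big(tn\lambda^2\,2^{\lambda-\lambda^2}\big)=\Oh(tn/\lambda).
\]
Summing over the $J$ ranges proves the claim.
\end{proof}

\begin{claim}\label{claim:range}
There is a family $\F_0\subseteq\B_n$, depending only on $n$ and $t$, with $\log|\F_0|\le(2+\Oh(1/\lambda))\,n\log n$ and with the following property. For every range, some $F\in\F_0$ is a subgraph of $G$ and contains all but $\Oh(tn/\lambda)$ of the edges that belong to the range and have no endpoint heavy for it.
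\end{claim}

\begin{proof}
Fix a range $(L,M]$ and put $\sigma=L/16$. Let $(U,V)$ be the system formed by the vertices of $V_s$ and $V_p$ that are not heavy for the range. Write $E_0(\alpha,\beta]$ for its sets of overlapping pairs. The edges to be covered all lie in $E_0(L,M]$, and every vertex lies in at most $D$ pairs of $E_0(L/4,M]$. We apply Lemma~\ref{lem:merge} in three steps, always with the above values of $\eta$ and $D$. An edge is \emph{lost} in a step if the pair that represents it is an exception in part (b) of the lemma.

\medskip\noindent\emph{Step 1: merging in $V$.}
Apply the lemma to $(U,V)$ with parameters $L,M,\sigma,c$. We obtain a family $\C$ with $|\C|\le n/c$ and a system $(U,\C)$, whose sets of overlapping pairs we denote by $E_1(\alpha,\beta]$. By~\eqref{eq:params} and~\eqref{eq:wide}, the number of lost edges is
\[
\Oh(\eta\,tn\lambda)+\Oh(c\,\lambda^6\,2^\tau n)=\Oh(tn/\lambda).
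\]
Every other edge $(u,v)$ is represented by a pair $(u,C)\in E_1(L-\sigma,M]$ with $v\in C$.

\medskip\noindent\emph{Step 2: merging in $U$.}
By property (a), each pair of $E_1(L-2\sigma,M]$ expands to $c$ pairs of $E_0(L/4,M]$, and distinct pairs have disjoint expansions. Hence $|E_1(L-2\sigma,M]|=\Oh(tn\lambda/c)$, and every $u\in U$ lies in at most $D$ of these pairs. Apply the mirror image of the lemma to $(U,\C)$ with parameters $L-\sigma,M,\sigma,c$. We obtain a family $\Z$ of disjoint $c$-element subsets of $U$ and a system $(\Z,\C)$, with sets of overlapping pairs $E_2(\alpha,\beta]$. An exceptional pair represents at most $c$ edges, so the number of lost edges is
\[
c\cdot\Oh\Big(\frac{\eta\,tn\lambda}c+c\,\lambda^6\,2^\tau\,\frac nc\Big)=\Oh(tn/\lambda).
\]
Every remaining edge is represented by a pair in $E_2(L-2\sigma,M]\subseteq E_2(L/2,M]$. Using property (a) twice, we get, for $\alpha\ge2\sigma$,
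\begin{equation}\label{eq:expand}
(Z,C)\in E_2(\alpha,\beta]\quad\Longrightarrow\quad Z\times C\subseteq E_0(\alpha-2\sigma,\beta].
\end{equation}

\medskip\noindent\emph{Step 3: merging in $\C$, on short intervals.}
The interval $(L/2,M]$ is the union of the $\tau+1$ intervals $(\alpha,2\alpha]$ with $\alpha\in\{L/2,L,2L,\dots,M/2\}$. Fix such an $\alpha$. Since $2\sigma\le\alpha/4$, implication~\eqref{eq:expand} shows that every pair of $E_2(3\alpha/4,2\alpha]$ expands to $c^2$ pairs of $E_0(\alpha/2,2\alpha]$. The latter set is contained in $E_0(L/4,M]$, and by Lemma~\ref{lem:sparse} it has at most $4tn$ elements. Consequently,
\begin{equation}\label{eq:short}
|E_2(3\alpha/4,2\alpha]|\le4tn/c^2,
\end{equation}
and every $C\in\C$ lies in at most $D$ pairs of $E_2(3\alpha/4,2\alpha]$.

Apply the lemma to $(\Z,\C)$ with parameters $\alpha,2\alpha,\alpha/8,c'$. We obtain a family $\C_\alpha$ of disjoint $c'$-element subsets of $\C$, with strings attached. An exceptional pair represents at most $c^2$ edges, so the number of lost edges is
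\[
c^2\cdot\Oh\Big(\frac{\eta\,tn}{c^2}+c'\lambda^6\,\frac nc\Big)=\Oh(tn/\lambda^2).
\]
The total over all $\alpha$ is $\Oh(tn/\lambda)$.

Let $P_\alpha$ be the set of pairs $(Z,\Gamma)\in\Z\times\C_\alpha$ that overlap by a number in $(7\alpha/8,2\alpha]$. By property (a), each such pair expands to $c'$ pairs of $E_2(3\alpha/4,2\alpha]$. So~\eqref{eq:short} gives
\begin{equation}\label{eq:final}
|P_\alpha|\le\frac{4tn}{c^2c'}=\Oh(n/\lambda^2).
\end{equation}
Define $F\in\B_n$ to have as its edges the union of the sets $Z\times C$ over all $\alpha$, all $(Z,\Gamma)\in P_\alpha$ and all $C\in\Gamma$. By~\eqref{eq:expand}, $F$ is a subgraph of $G$. It contains every edge under consideration that was not lost.

\medskip\noindent\emph{Counting.}
The graph $F$ is determined by $\Z$, $\C$ and the $\tau+1$ pairs $(\C_\alpha,P_\alpha)$; the strings are not needed. Each of $\Z$ and $\C$ is specified by a map from $[n]$ to $\{0,\dots,\lfloor n/c\rfloor\}$, so it has at most $n^n$ possibilities. Given these, $\C_\alpha$ has at most $n^{n/c}$ possibilities, and by~\eqref{eq:final} the set $P_\alpha$ has $n^{\Oh(n/\lambda^2)}$ possibilities. Let $\F_0$ consist of all graphs with a description of this form. Then
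\[
\log|\F_0|\le2n\log n+(\tau+1)\cdot\Oh(n/\lambda^2)\log n=(2+\Oh(1/\lambda))\,n\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\F$ consist of all unions of $J$ members of $\F_0$. The bound on $|\F|$ follows from Claim~\ref{claim:range} and~\eqref{eq:params}. For each range, take the graph given by Claim~\ref{claim:range}. The union of these graphs is a subgraph of $G$. By Claims~\ref{claim:heavy} and~\ref{claim:range}, it misses $\Oh(tn\rho/\lambda^2)+J\cdot\Oh(tn/\lambda)=\Oh(tn\rho/\lambda^2)$ edges of $G$.
\end{proof}

\section{Lower bounds}

In this section, we complete the proofs of Theorems~\ref{thm:main}, \ref{thm:degree} and~\ref{thm:all}.

\subsection{Random graphs}\label{sec:random}

For $0<p\le1/2$, let $G_{n,p}$ be the random member of $\B_n$ in which each edge is present independently with probability $p$. Put $a=\log n/\log(1/p)$ and $t=\lceil3a\rceil$. Then $p^t\le n^{-3}$, so
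\begin{equation}\label{eq:free}
\Pr[G_{n,p}\text{ contains }K_{t,t}]\le n^{2t}p^{t^2}\le n^{-t}.
\end{equation}

\begin{lemma}\label{lem:random}
If $n$ and $p\le1/2$ vary so that $a\to\infty$, then with probability $1-o(1)$,
\[
\log r(G_{n,p})\ge\Big(\frac12-o(1)\Big)\frac{H(p)\,n\log a}{\log n}.
\]
\end{lemma}

\begin{proof}
We have $a\le\log n$, so $n\to\infty$, and eventually $pn=n^{1-1/a}\ge\sqrt n$. Let $\lambda=\log t=(1+o(1))\log a$. Fix $\varepsilon\in(0,1)$ and put
\[
\rho=(1-\varepsilon)\frac{H(p)\,n\lambda}{2\log n}.
\]
The bounds on $H(p)$ from Section~\ref{sec:prelim} give $(1-\varepsilon)pn\lambda/(2a)\le\rho\le pn\lambda/a$. In particular, eventually $\rho\ge\lambda^2$, so Theorem~\ref{thm:structure} applies. Its family satisfies $\log|\F|\le(1-\varepsilon+o(1))H(p)n^2$, and the number of added edges is at most $\gamma pn^2$, where $\gamma=4C_0/\lambda=o(1)$. The added edges can be chosen in at most $2^{H(\gamma p)n^2}$ ways, and
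\[
H(\gamma p)\le2\gamma\Big(1+\log\frac1\gamma\Big)p\log\frac1p=o(H(p)).
\]
Hence at most $2^{(1-\varepsilon+o(1))H(p)n^2}$ graphs in $\B_n$ are $K_{t,t}$-free and have readability at most $2^\rho$.

By~\eqref{eq:free} and Chebyshev's inequality, with probability $1-o(1)$ the graph $G_{n,p}$ is $K_{t,t}$-free and has $(1+o(1))pn^2$ edges. Any fixed graph with that many edges occurs with probability $2^{-(1+o(1))H(p)n^2}$. Since $H(p)n^2\to\infty$, it follows that $\Pr[r(G_{n,p})\le2^\rho]=o(1)$. As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was proved in Section~\ref{sec:upper}. For the lower bound, take $p=1/2$ in Lemma~\ref{lem:random}. Then $G_{n,p}$ is uniformly distributed on $\B_n$, and we have $H(p)=1$ and $a=\log n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:digraphs}]
The statement for digraphs follows from Fact~\ref{fact:digraph}. Restricting the alphabet cannot decrease the length needed. Conversely, an optimal labeling has length $r=2^{\Oh(n)}$ and uses at most $2nr$ different characters. By Fact~\ref{fact:alphabet}, passing to a binary alphabet adds only $\Oh(\log n)$ to the logarithm of its length.
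\end{proof}

\subsection{Graphs of given maximum degree}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The upper bound was noted after Lemma~\ref{lem:layers}. For the lower bound, choose a prime $q$ with $\Delta\le q\le2\Delta$. Let both parts of $G$ be copies of $\{0,\dots,\Delta-1\}\times\mathbb Z_q$, and join $(i,\xi)$ to $(j,\zeta)$ when $\xi+\zeta\equiv ij\pmod q$. This standard incidence graph is $\Delta$-regular and has $N=\Delta q\le n$ vertices in each part. It has no $4$-cycle: a common neighbor $(j,\zeta)$ of distinct vertices $(i,\xi)$ and $(i',\xi')$ satisfies $(i-i')j\equiv\xi-\xi'$, which has at most one solution $j$.

Take an overlap labeling of $G$ of length $r$, and order the edges by non-decreasing value of $\ov$. For each vertex and each two consecutive edges at that vertex, form the ratio of the later value to the earlier one. Every ratio is at least $1$. The ratios at one vertex have product at most $r$, so the product of all the ratios is at most $r^{2N}$.

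At least $\Delta N-2N$ edges are not the first edge at either endpoint. Let $(u,v)$ be such an edge, with value $x$. Let its predecessors at $u$ and at $v$ be $(u,v')$ and $(u',v)$, with values $y$ and $z$. Since $G$ has no $4$-cycle, $u'$ and $v'$ are not adjacent, and Lemma~\ref{lem:three} gives $y+z\le x$. The two ratios in which $(u,v)$ is the later edge thus have product $x^2/(yz)\ge4$. It follows that $r^{2N}\ge4^{(\Delta-2)N}$, that is, $r\ge2^{\Delta-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The upper bound was proved in Section~\ref{sec:upper}. Since $a\ge1$, we have $\log(2a)/a=\Oh(1)$. If $\Delta$ is bounded, the lower bound follows from $R(n,\Delta)\ge2$. If $\Delta$ is large and $n\ge2\Delta^2$, it follows from Theorem~\ref{thm:degree}.

We may thus assume that $n$ is large and $\Delta>\sqrt{n/2}$. Take $p=\Delta/(2n)$, so that the two definitions of $a$ agree. By the Chernoff bound and~\eqref{eq:free}, with probability $1-o(1)$ the graph $G_{n,p}$ has maximum degree at most $\Delta$, has at least $\Delta n/4$ edges, and is $K_{t,t}$-free for $t=\lceil3a\rceil$. Let $a_0$ be a sufficiently large constant. If $a\le a_0$, then Lemma~\ref{lem:sparse} gives
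\[
\log r(G_{n,p})\ge\frac{\Delta}{8t}-2=\Omega(\Delta).
\]
If $a>a_0$, then Lemma~\ref{lem:random} shows that, with probability at least $1/2$,
\[
\log r(G_{n,p})\ge\frac{H(p)\,n\log a}{4\log n}\ge\frac{\Delta\log a}{8a}.
\]
In both cases some graph in $\B_n$ of maximum degree at most $\Delta$ has the required readability.
\end{proof}

\section{Conclusion}

We determined the logarithm of the maximum readability of bipartite graphs and digraphs asymptotically, and showed that a random graph is essentially a worst case. For bipartite graphs of any prescribed maximum degree, we determined it up to a constant factor.

Several questions remain. The lower bound in Theorem~\ref{thm:main} is a counting argument, and it would be interesting to attain it with explicit graphs. We proved that the leading constant in Lemma~\ref{lem:random} is optimal only for $p=1/2$, and we expect it to be optimal whenever $a\to\infty$. Finally, Theorem~\ref{thm:degree} places $\sup_nR(n,\Delta)/2^\Delta$ between $1/4$ and $1$. Does this ratio converge as $\Delta\to\infty$, and if so, to what value?

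\end{document}
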